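# A short proof of homogenization for the compressible Navier–Stokes equations in domains with tiny holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Schwarzacher proved that holes of size $\varepsilon^\alpha$ at mutual distance $\varepsilon$ do not affect an unsteady barotropic flow as $\varepsilon\to0$, provided $\gamma>6$ and $\alpha>3(2\gamma-3)/(\gamma-6)$. We give a short proof, including the uniform $L^{5\gamma/3-1}$ bound on the density up to the holes. It uses one cut-off per hole and the classical Bogovskiĭ operator. It works for all $\gamma>3$ and $\alpha>3$, which also improves the best known range.

## 1. The result

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$, $0<\varepsilon<1$ and $a=\varepsilon^\alpha$. Fix $0<\delta_0<\delta_1$ and $\delta_2>0$. The holes are $H_k=x_k+aK_k$, with $K_k\subset B(0,\delta_0)$ compact. We assume that
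$$B_k:=B(x_k,\delta_1a)\subset D_k:=B(x_k,\delta_2\varepsilon)\subset\Omega$$
and that the $D_k$ are disjoint, so there are $O(\varepsilon^{-3})$ holes. We also assume that the cells $B(0,\delta_1)\setminus K_k$ are connected and uniformly Lipschitz. This includes the uniformly $C^2$ setting of [LS]. Put
$$\Omega_\varepsilon=\Omega\setminus\bigcup_kH_k,\qquad A_k=B_k\setminus H_k .$$

The equations are
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\nabla u)+\rho f. \tag{1}$$
Here $f\in L^\infty(Q)$ and $\mathbb S(\nabla u)=\mu(\nabla u+\nabla^tu)+(\eta-\frac23\mu)\operatorname{div}u\,\mathbb I$, with $\mu>0$ and $\eta\ge0$. The pressure $p\in C[0,\infty)\cap C^1(0,\infty)$ satisfies $p(0)=0$, $p'>0$, and $p'(y)/y^{\gamma-1}\to p_\infty>0$ as $y\to\infty$. Let $P(y)=y\int_1^yp(z)z^{-2}dz$. Both $p$ and $P$ lie between $cy^\gamma-C$ and $C(1+y^\gamma)$.

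A *finite energy weak solution* in a domain $G$ with data $(\rho_0,u_0)$ is a distributional solution of (1) such that
$$0\le\rho\in C_w([0,T];L^\gamma),\qquad u\in L^2(0,T;H_0^1(G)),\qquad \rho u\in C_w([0,T];L^{2\gamma/(\gamma+1)}),$$
$\rho(0)=\rho_0$, $(\rho u)(0)=\rho_0u_0$, and, for a.e. $\tau$,
$$\int_G\Big(\tfrac12\rho|u|^2+P(\rho)\Big)(\tau)+\int_0^\tau\!\!\int_G\mathbb S(\nabla u):\nabla u\le E_0+\int_0^\tau\!\!\int_G\rho f\cdot u, \tag{2}$$
where $E_0=\int_G\frac12\rho_0|u_0|^2+P(\rho_0)$. All functions are extended by zero outside their domains.

**Theorem.** *Let $\gamma>3$, $\alpha>3$ and $\beta=\frac53\gamma-1$. Let $(\rho_\varepsilon,u_\varepsilon)$ be finite energy weak solutions in $\Omega_\varepsilon$ whose data $(\rho_{0,\varepsilon},u_{0,\varepsilon})$ are bounded in $L^\gamma\times L^3$.*

*(i) With $C$ independent of $\varepsilon$,*
$$\|\rho_\varepsilon\|_{L^\infty L^\gamma}+\|\rho_\varepsilon\|_{L^\beta(Q)}+\|u_\varepsilon\|_{L^2H_0^1}\le C .$$
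*This also holds for $\alpha=3$.*

*(ii) Along a subsequence, $\rho_\varepsilon\to\rho$ in $C_w([0,T];L^\gamma)$, $u_\varepsilon\rightharpoonup u$ in $L^2H_0^1(\Omega)$, $\rho_\varepsilon u_\varepsilon\to\rho u$ in $C_w([0,T];L^{2\gamma/(\gamma+1)})$, and $p(\rho_\varepsilon)\rightharpoonup\bar p$ in $L^{\beta/\gamma}(Q)$. The limit solves (1) in $\Omega$ with $\bar p$ in place of $p(\rho)$.*

*(iii) If $\rho_{0,\varepsilon}$ converges in $L^1(\Omega)$, then $\rho_\varepsilon\to\rho$ in $L^s(Q)$ for $s<\beta$, $\bar p=p(\rho)$, and (2) holds with $\liminf E_{0,\varepsilon}$ in place of $E_0$. In particular, if $(\rho_{0,\varepsilon},u_{0,\varepsilon})\to(\rho_0,u_0)$ in $L^\gamma\times L^3$, then $(\rho,u)$ is a finite energy weak solution in $\Omega$ with data $(\rho_0,u_0)$.*

### Previous results

Allaire [A] showed that $\alpha>3$ is the range in which holes do not affect a stationary incompressible flow. For (1), Lu and Schwarzacher [LS] proved the theorem when
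$$\gamma>6,\qquad \frac{\gamma-6}{2\gamma-3}\,\alpha>3 .$$
These conditions force $\alpha>6$. The best range I know of is due to Oschmann and Pokorný [OP]:
$$\gamma>3,\qquad \alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\}.$$
The same range appears in the recent extension to two-phase flows [OW].

These proofs rest on the uniform inverse of the divergence in $\Omega_\varepsilon$ from [DFL]. It is built from cut-offs at the two scales $\varepsilon$ and $\varepsilon^\alpha$ and from Bogovskiĭ operators on John domains. They also need its extension to negative Sobolev spaces, which is the main technical result of [LS]. To this, [LS] adds a two-stage bootstrap for the density. The two proofs in [OP] add either a second restriction operator and a pressure decomposition, or Bravin's matrix-valued cut-offs [Br].

The statement in the arXiv version of [LS] needs two provisos, both used in its proof. The $L^\beta$ bound requires small holes, and the initial densities must converge strongly rather than just weakly. Section 7 shows that the statement is false without either proviso. That version also omits the last term of (2). Our proof applies with or without this term.

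### What is new

The proof below uses none of the constructions just listed. It rests on two observations.

1. **One corrector at the scale of the holes suffices**, both for the pressure estimate and for the passage to the limit. At this scale the cells are uniformly Lipschitz, so the corrector's estimates follow by scaling.
2. **Beyond the number of holes, their spacing enters only through an elementary Sobolev inequality** (Lemma 2). Applied to the test function, it replaces the second cut-off. Applied to the velocity, it controls the convective term hole by hole and removes the condition $\alpha>(2\gamma-3)/(\gamma-3)$. The range $3<\alpha\le(2\gamma-3)/(\gamma-3)$, for $3<\gamma<6$, appears to be new.

Correcting a cut-off by a local Bogovskiĭ operator is a classical device; see [FRZ] for its use around one small body. The idea of cutting off while controlling the divergence appears in this context in [Br]. Section 6 is the compactness argument of Lions and Feireisl [L, FNP], arranged so that only one test function is needed.

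## 2. Classical tools and energy bounds

We write $\|\cdot\|_s$ for the spatial $L^s$ norm at a fixed time. Constants in $\lesssim$ do not depend on $\varepsilon$, $k$ or $t$. We use three textbook tools, none of which concerns perforated domains.

**(T1) Bogovskiĭ's operator** ([GHH], [FN, Theorem 10.11]). On a bounded Lipschitz domain $G$ there is a linear operator $\mathcal B_G:L^s(G)\to W_0^{1,s}(G)$, the same for all $1<s<\infty$, such that
$$\operatorname{div}\mathcal B_Gh=h-\frac1{|G|}\int_Gh\ \text{ in }G,\qquad \|\nabla\mathcal B_Gh\|_s\le C\|h\|_s,\qquad \|\mathcal B_G\operatorname{div}F\|_r\le C\|F\|_r .$$
In the last estimate $1<r<\infty$, $\operatorname{div}F\in L^s$ and $F\cdot n=0$. The constants are invariant under dilation. They are uniform for uniformly Lipschitz domains of bounded diameter (we recall why in Section 7). In particular, they are uniform for $\mathcal B_k:=\mathcal B_{A_k}$.

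Suppose that $h,F,g$ vanish outside $G$, that $h$ is bounded, and that $\partial_th=\operatorname{div}F+g$ in $(0,T)\times\mathbb R^3$. Applying the estimates above and Sobolev's inequality to the increments $h(t_2)-h(t_1)$ gives
$$\|\partial_t\mathcal B_Gh\|_r\le C(\|F\|_r+\|g\|_\ell),\qquad 1<\ell<3,\quad \tfrac1r=\tfrac1\ell-\tfrac13 . \tag{3}$$

We also use the dual fact, without any control of constants: a distribution on $G$ with gradient in $W^{-1,s}(G)$ belongs to $L^s(G)$ [AG].

**(T2) DiPerna–Lions renormalization** ([NS, Chapter 6]). Let $0\le\rho\in C_w([0,T];L^\gamma)$, $\gamma>3$, and $u\in L^2H_0^1(G)$ solve the continuity equation in a bounded Lipschitz domain $G$. Then $\rho\in C([0,T];L^2)$, and the zero extensions satisfy
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u\quad\text{in }(0,T)\times\mathbb R^3 .$$
This holds for $b\in C^1[0,\infty)$ with bounded derivative, and for $b(y)=y\log y$. In particular,
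$$\Big[\int\rho\log\rho\Big]_0^T=-\int_0^T\!\!\int\rho\operatorname{div}u. \tag{4}$$

**(T3) The div–curl lemma** ([FNP, Lemma 3.4]). The operators $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ are symmetric and bounded on $L^s(\mathbb R^3)$ for $1<s<\infty$. If $v_n\rightharpoonup v$ in $L^{s_1}$, $w_n\rightharpoonup w$ in $L^{s_2}$, and $\frac1s=\frac1{s_1}+\frac1{s_2}<1$, then
$$v_n\mathcal R_{ij}w_n-w_n\mathcal R_{ij}v_n\rightharpoonup v\mathcal R_{ij}w-w\mathcal R_{ij}v\quad\text{in }L^s .$$

### Energy bounds

We drop the index $\varepsilon$ until we pass to the limit. Put
$$m=\rho u,\qquad \mathbb T=\rho u\otimes u-\mathbb S(\nabla u),\qquad e(t)=1+\|\nabla u(t)\|_2 .$$
We have $\int\mathbb S(\nabla u):\nabla u\ge\mu\|\nabla u\|_2^2$ and $|\rho f\cdot u|\lesssim\rho+\rho|u|^2$. So (2) and the inequalities of Gronwall, Hölder and Sobolev give
$$\|\rho\|_\gamma+\|\rho|u|^2\|_1+\|m\|_{\frac{2\gamma}{\gamma+1}}\lesssim1,\qquad \|m\|_{\frac{6\gamma}{\gamma+6}}+\|\mathbb T\|_1\lesssim e,\qquad \int_0^Te^2\lesssim1. \tag{5}$$
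Since $\gamma>3$, the two exponents for $m$ exceed $\frac32$ and $2$, respectively. Set
$$\theta=\tfrac23\gamma-1>1,\qquad q=\gamma/\theta\in(\tfrac32,3).$$
Then $\beta=\gamma+\theta$ and $\frac1\gamma+\frac13+\frac1q=1$. By Hölder's inequality,
$$\int|\mathbb T||\nabla\varphi|\lesssim e^2\|\nabla\varphi\|_q+e\|\nabla\varphi\|_2 . \tag{6}$$

Define the residual of the momentum equation by
$$\mathcal M_\tau(\varphi)=\int_0^\tau\!\!\int_\Omega\big(m\cdot\partial_t\varphi+\mathbb T:\nabla\varphi+p(\rho)\operatorname{div}\varphi+\rho f\cdot\varphi\big)-\Big[\int_\Omega m\cdot\varphi\Big]_0^\tau .$$

**Lemma 1 (admissible test functions).** *Let $\Phi\in L^\infty W_0^{1,3}(\Omega_\varepsilon)$ with $\partial_t\Phi\in L^2(Q)$. Suppose that $p(\rho)\in L^s(Q)$ and $\operatorname{div}\Phi\in L^{s'}(Q)$ for some $1\le s<\infty$. Then $\mathcal M_\tau(\Phi)=0$ for all $\tau$.*

*Proof.* Mollify the momentum equation in time. Since $m,\mathbb T\in L^1L^{3/2}$, the mollified pressure has its gradient in $W^{-1,3/2}(\Omega_\varepsilon)$ at each time, and hence lies in $L^{3/2}(\Omega_\varepsilon)$. We may therefore test with $\psi(t)\Phi$, where $\psi\in C_c^\infty(0,T)$. Integrate by parts in time and remove the mollification, using $m\in L^2(Q)$, $\mathbb T\in L^1L^{3/2}$ and $p(\rho)\in L^s(Q)$. Finally let $\psi\to1_{[0,\tau]}$. This is allowed because $\Phi\in C([0,T];L^3)$ by interpolation, so $\int m\cdot\Phi$ is continuous in time. ∎

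## 3. The corrector

In Sections 3 and 4 we need only $\alpha\ge3$.

**Lemma 2.** *For $v\in H_0^1(\Omega)$,*
$$\sum_k\|v\|_{L^6(B_k)}^2\lesssim\|\nabla v\|_2^2 .$$

*Proof.* Let $v_k$ be the mean of $v$ over $D_k$. By the scale-invariant Sobolev–Poincaré inequality,
$$\|v\|_{L^6(B_k)}^2\lesssim\|v-v_k\|_{L^6(D_k)}^2+a|v_k|^2\lesssim\|\nabla v\|_{L^2(D_k)}^2+\varepsilon^{\alpha-3}\|v\|_{L^2(D_k)}^2 .$$
Sum over $k$ and use Poincaré's inequality in $\Omega$. ∎

Choose $\chi_k\in C_c^\infty(B_k)$ with $0\le\chi_k\le1$, $\chi_k=1$ on $B(x_k,\delta_0a)$, and $|\nabla\chi_k|\lesssim1/a$. For a vector field $\varphi$ on $\Omega$, define
$$\mathcal C\varphi=\sum_k\big(\chi_k\varphi-\mathcal B_k(\varphi\cdot\nabla\chi_k)\big).$$
This field vanishes outside $U=\bigcup_kB_k$. If $\varphi\in W_0^{1,3}(\Omega)$, then $\varphi-\mathcal C\varphi\in W_0^{1,3}(\Omega_\varepsilon)$. Since $\int_{A_k}\varphi\cdot\nabla\chi_k=-\int\chi_k\operatorname{div}\varphi$, we have
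$$\operatorname{div}\mathcal C\varphi=\Lambda\operatorname{div}\varphi,\qquad\text{where}\quad \Lambda h=\sum_k\Big(\chi_kh-\frac{1_{A_k}}{|A_k|}\int\chi_kh\Big). \tag{7}$$
By (T1), Poincaré's inequality in $B_k$, and $|A_k|\gtrsim|B_k|$,
$$\|\mathcal C\varphi\|_s\lesssim\|\varphi\|_s\quad(1<s<\infty),\qquad \|\Lambda h\|_s\lesssim\|h\|_s\quad(1\le s\le\infty). \tag{8}$$

**Lemma 3.** *For $\varphi\in W_0^{1,\gamma}(\Omega)$,*
$$\int|\mathbb T||\nabla\mathcal C\varphi|\lesssim e^2\|\nabla\varphi\|_q+e\|\nabla\varphi\|_2, \tag{9}$$
$$\int|\mathbb T||\nabla\mathcal C\varphi|\lesssim\big(a^{1-3/\gamma}+\varepsilon^{(\alpha-3)/2}\big)\,e^2\|\nabla\varphi\|_\gamma . \tag{10}$$

*Proof.* By (T1),
$$\|\nabla\mathcal C\varphi\|_{L^s(B_k)}\lesssim N_{s,k}:=\|\nabla\varphi\|_{L^s(B_k)}+a^{-1}\|\varphi\|_{L^s(B_k)} .$$
Apply Hölder's inequality on each ball separately, and then Lemma 2 to $u$:
$$\int|\mathbb T||\nabla\mathcal C\varphi|\lesssim\sum_k\Big(\|u\|_{L^6(B_k)}^2N_{q,k}+\|\nabla u\|_{L^2(B_k)}N_{2,k}\Big)\lesssim e^2\max_kN_{q,k}+e\Big(\sum_kN_{2,k}^2\Big)^{1/2}.$$

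For $s<3$ and $\frac1{s^*}=\frac1s-\frac13$, Hölder's inequality gives $a^{-1}\|\varphi\|_{L^s(B_k)}\lesssim\|\varphi\|_{L^{s^*}(B_k)}$. Hence $N_{q,k}\lesssim\|\nabla\varphi\|_q$ by Sobolev's inequality in $\Omega$, and $\sum_kN_{2,k}^2\lesssim\|\nabla\varphi\|_2^2$ by Lemma 2. This proves (9).

Since $\gamma>3$, we have $\|\varphi\|_\infty\lesssim\|\nabla\varphi\|_\gamma$. Thus $N_{s,k}\lesssim a^{3/s-1}\|\nabla\varphi\|_\gamma$ for $s\le\gamma$. Now (10) follows, because $\frac3q-1=1-\frac3\gamma$ and there are $O(\varepsilon^{-3})$ holes. ∎

## 4. The pressure estimate: proof of (i)

By (5), only the $L^\beta$ bound remains. For $\lambda>0$ let
$$b=\Big(\frac\rho{1+\lambda\rho}\Big)^\theta,\qquad X=\iint_Q\rho^\gamma b<\infty,\qquad \sigma=q+1>2 .$$
The constants below do not depend on $\lambda$. The function $b$ is bounded and vanishes on the holes. Since $b^q\le\rho^\gamma$,
$$\|b\|_q\lesssim1,\qquad \int_0^T\|b\|_\sigma^\sigma\le X. \tag{11}$$
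We use the test function
$$\Phi=\varphi-\mathcal C\varphi+z,\qquad \varphi=\mathcal B_\Omega b,\qquad z=\sum_k\mathcal B_k(\chi_kb).$$
By (T1), $\|\nabla\varphi\|_s+\|\nabla z\|_s\lesssim\|b\|_s$ for $1<s<\infty$. In particular, $\Phi\in L^\infty W_0^{1,3}(\Omega_\varepsilon)$.

**The pressure term.** Let $\bar b\lesssim1$ be the mean of $b$ over $\Omega$. Since $b=0$ on the holes, $\operatorname{div}z=\Lambda b$. So (7) gives
$$\operatorname{div}\Phi=b-\bar b\,(1-\Lambda1).$$
Thus $\operatorname{div}\Phi$ is bounded, and by (5) and (8),
$$\iint_Qp(\rho)\operatorname{div}\Phi\ge cX-C .$$

**The time derivative.** By (T2), $\partial_tb=-\operatorname{div}(bu)+g$ with $|g|\lesssim b|\nabla u|$. Therefore
$$\partial_t(\chi_kb)=-\operatorname{div}(\chi_kbu)+bu\cdot\nabla\chi_k+\chi_kg .$$
Apply (3) in $\Omega$ and in each $A_k$, using $\|\nabla\chi_k\|_3\lesssim1$. Sum the $r$-th powers over $k$, using $r\ge\ell$. Together with (8), this gives
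$$\|\partial_t\Phi\|_r\lesssim\|bu\|_r+\|b\nabla u\|_\ell,\qquad 1<\ell<3,\quad \tfrac1r=\tfrac1\ell-\tfrac13 .$$
The choice $\ell=2$ shows that $\partial_t\Phi\in L^2(Q)$. Hence $\mathcal M_T(\Phi)=0$ by Lemma 1 with $s=1$.

Now choose $\frac1\ell=\frac1\sigma+\frac12$, so that $\frac1r=\frac1\sigma+\frac16$. Then $\|\partial_t\Phi\|_r\lesssim e\|b\|_\sigma$. Moreover,
$$|m|=\rho^{q/\sigma}\,(\rho|u|^2)^{1/\sigma}\,|u|^{1-2/\sigma},\qquad \frac q{\sigma\gamma}+\frac1\sigma+\frac16\Big(1-\frac2\sigma\Big)=\frac56-\frac1\sigma=\frac1{r'},$$
where we used $q/\gamma=(2\sigma-5)/3$. Hölder's inequality and (5) give $\|m\|_{r'}\lesssim e^{1-2/\sigma}$. Consequently
$$\int|m\cdot\partial_t\Phi|\lesssim e^{2-2/\sigma}\|b\|_\sigma .$$

**The other terms.** By (6), (9) and (11),
$$\int|\mathbb T||\nabla\Phi|\lesssim e^2+e\|b\|_2\lesssim e^2+e^{2-2/\sigma}\|b\|_\sigma .$$
Since $q>\frac32$, Sobolev's inequality and (8) give $\|\Phi\|_3\lesssim\|b\|_q\lesssim1$. So the force term and the terms at $t=0,T$ are bounded.

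Inserting these estimates into $\mathcal M_T(\Phi)=0$, we obtain
$$X\lesssim1+\int_0^Te^{2-2/\sigma}\|b\|_\sigma\,dt\lesssim1+X^{1/\sigma}.$$
Hence $X\lesssim1$. Letting $\lambda\downarrow0$ gives $\iint_Q\rho^\beta\lesssim1$ by monotone convergence. ∎

## 5. The weak limit: proof of (ii)

From now on $\alpha>3$. The next lemma is the last place where the holes appear.

**Lemma 4.** *Suppose that $\varphi_\varepsilon$ is bounded in $L^\infty W_0^{1,\gamma}(\Omega)$, $\partial_t\varphi_\varepsilon$ is bounded in $L^2(Q)$, and $\operatorname{div}\varphi_\varepsilon$ is bounded in $L^\beta(Q)$. Then $\mathcal M_\tau(\varphi_\varepsilon)\to0$ uniformly in $\tau$.*

*Proof.* By (i), $p(\rho)$ is bounded in $L^{\beta/\gamma}(Q)$. Also $\beta/\gamma>\beta'$, because $\beta>\gamma+1$. So Lemma 1 applies to $\varphi_\varepsilon-\mathcal C\varphi_\varepsilon$ and gives $\mathcal M_\tau(\varphi_\varepsilon)=\mathcal M_\tau(\mathcal C\varphi_\varepsilon)$.

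The term containing $\mathbb T$ tends to zero by (10). By (7) and (8), the other terms are at most a constant times
$$\|m\|_{L^2((0,T)\times U)}+\|p(\rho)\|_{L^{\beta'}((0,T)\times U)}+\sup_t\big\|\rho+|m|\big\|_{L^{3/2}(U)} .$$
Each of these functions is bounded with a strictly larger spatial exponent, and $|U|\lesssim\varepsilon^{3\alpha-3}\to0$. Hölder's inequality finishes the proof. ∎

We now restore the index $\varepsilon$. Choose a subsequence along which $u_\varepsilon\rightharpoonup u$ and $p(\rho_\varepsilon)\rightharpoonup\bar p$. Products with $u_\varepsilon$ are handled by the following variant of [L, Lemma 5.1].

**Lemma 5.** *Let $Z_\varepsilon$ be bounded in $L^\infty L^1\cap L^2L^s$ for some $s>\frac65$. Suppose that $Z_\varepsilon(t)\rightharpoonup Z(t)$ in $L^1(\Omega)$ for a.e. $t$. Then $Z_\varepsilon u_\varepsilon\rightharpoonup Zu$ in $L^1(Q)$.*

*Proof.* Multiplication by a bounded function preserves the hypotheses, so it suffices to show that the integrals over $Q$ converge. We may assume $s<2$, so that $2<s'<6$. Let $J_\delta$ be a symmetric spatial mollifier. Interpolation between $L^2$ and $L^6$ gives $\|v-J_\delta v\|_{s'}\lesssim\delta^c\|\nabla v\|_2$ for some $c>0$. Therefore
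$$\iint Z_\varepsilon u_\varepsilon=\iint(J_\delta Z_\varepsilon)u_\varepsilon+O(\delta^c),$$
and the same holds for $Z$ and $u$. For fixed $\delta$, $J_\delta Z_\varepsilon\to J_\delta Z$ a.e. and boundedly, hence in $L^2(Q)$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

Fix a time-independent $\varphi\in C_c^\infty(\Omega)$. By (T2) and (5), the functions $t\mapsto\int\rho_\varepsilon\varphi$ are bounded in $H^1(0,T)$. By Lemma 4 and (5), the functions $t\mapsto\int m_\varepsilon\cdot\varphi$ differ from a bounded family in $H^1(0,T)$ by a uniform $o(1)$. The Arzelà–Ascoli theorem and a diagonal argument give, along a subsequence,
$$\rho_\varepsilon\to\rho\ \text{ in }C_w([0,T];L^\gamma),\qquad m_\varepsilon\to m\ \text{ in }C_w([0,T];L^{2\gamma/(\gamma+1)}). \tag{12}$$
Lemma 5, applied to $\rho_\varepsilon$ and then to $m_\varepsilon$, yields
$$m=\rho u,\qquad \rho_\varepsilon u_\varepsilon\otimes u_\varepsilon\rightharpoonup\rho u\otimes u\ \text{ in }L^1(Q). \tag{13}$$
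We can now pass to the limit in the continuity equation on $\mathbb R^3$ and, by Lemma 4, in the momentum equation on $\Omega$. ∎

## 6. Strong convergence of the density: proof of (iii)

Let $\nu=\frac43\mu+\eta$. We first prove the effective viscous flux identity
$$\iint_Q\big(p(\rho_\varepsilon)-\nu\operatorname{div}u_\varepsilon\big)(\rho_\varepsilon-\rho)\to0. \tag{14}$$

**The test function.** Put $w_\varepsilon=\nabla\Delta^{-1}(\rho_\varepsilon-\rho)$, with $\Delta^{-1}$ taken on $\mathbb R^3$. Summing over repeated indices, we have
$$\operatorname{div}w_\varepsilon=\rho_\varepsilon-\rho,\qquad \partial_jw_\varepsilon^i=\mathcal R_{ij}(\rho_\varepsilon-\rho),\qquad \partial_tw_\varepsilon^i=-\mathcal R_{ij}(m_\varepsilon^j-m^j).$$
Thus $w_\varepsilon$ is bounded in $L^\infty W^{1,\gamma}(\Omega)$. For $\psi\in C_c^\infty(Q)$, Lemma 4 gives $\mathcal M_T(\psi w_\varepsilon)\to0$.

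By (12) and the compact embedding $W^{1,\gamma}(\Omega)\subset C(\overline\Omega)$, the norm $\|w_\varepsilon(t)\|_{L^\infty(\Omega)}$ tends to zero for every $t$. Being bounded, it also tends to zero in $L^2(0,T)$. By (5), every term in which $w_\varepsilon$ is not differentiated therefore tends to zero.

Since $\nabla w_\varepsilon$ is symmetric, two integrations by parts give, up to terms of that kind,
$$\iint\psi\,\mathbb S(\nabla u_\varepsilon):\nabla w_\varepsilon=\nu\iint\psi\operatorname{div}u_\varepsilon\operatorname{div}w_\varepsilon+o(1).$$
Writing $n_\varepsilon=\psi m_\varepsilon$ and $n=\psi m$, we are left with
$$\iint\psi\big(p(\rho_\varepsilon)-\nu\operatorname{div}u_\varepsilon\big)(\rho_\varepsilon-\rho)+I_\varepsilon\to0,\qquad I_\varepsilon=\iint n_\varepsilon^i\big(\partial_tw_\varepsilon^i+u_\varepsilon^j\partial_jw_\varepsilon^i\big).$$

**The inertial term.** By the symmetry of $\mathcal R_{ij}$,
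$$I_\varepsilon=\iint u_\varepsilon^jZ_\varepsilon^j+\iint m^j\mathcal R_{ij}n_\varepsilon^i,\qquad Z_\varepsilon^j=n_\varepsilon^i\mathcal R_{ij}(\rho_\varepsilon-\rho)-\rho_\varepsilon\mathcal R_{ij}n_\varepsilon^i .$$
By (5), $Z_\varepsilon$ is bounded in $L^\infty L^{s_0}\cap L^2L^s$, where
$$\frac1{s_0}=\frac12+\frac3{2\gamma}<1,\qquad \frac1s=\frac16+\frac2\gamma<\frac56 .$$
By (12) and (T3), $Z_\varepsilon^j\rightharpoonup-\rho\,\mathcal R_{ij}n^i$ in $L^{s_0}$ at each time. Lemma 5 and the weak convergence $n_\varepsilon\rightharpoonup n$ in $L^2(Q)$ give
$$I_\varepsilon\to-\iint\rho u^j\mathcal R_{ij}n^i+\iint m^j\mathcal R_{ij}n^i=0 .$$
This proves (14) with the weight $\psi$. The integrand of (14) is bounded in $L^{\beta/(\gamma+1)}(Q)$ and $\beta>\gamma+1$, so we may let $\psi\uparrow1$.

**Convergence of the density.** Use in turn $\rho_\varepsilon\rightharpoonup\rho$ in $L^\beta(Q)$, then (14) with $\operatorname{div}u_\varepsilon\rightharpoonup\operatorname{div}u$, and then (4) for both $\rho_\varepsilon$ and $\rho$:
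$$\begin{aligned}
\iint\big(p(\rho_\varepsilon)-p(\rho)\big)(\rho_\varepsilon-\rho)
&=\iint p(\rho_\varepsilon)(\rho_\varepsilon-\rho)+o(1)\\
&=\nu\iint(\rho_\varepsilon\operatorname{div}u_\varepsilon-\rho\operatorname{div}u)+o(1)\\
&=\nu\Big[\int(\rho\log\rho-\rho_\varepsilon\log\rho_\varepsilon)\Big]_0^T+o(1).
\end{aligned}$$
The contribution at $t=0$ tends to zero, because $\rho_{0,\varepsilon}$ converges in $L^1$ and is bounded in $L^\gamma$. The contribution at $t=T$ has nonpositive upper limit, by (12) and convexity.

The integrand on the left is nonnegative, so it tends to zero in $L^1(Q)$. Since $p$ is strictly increasing, $\rho_\varepsilon\to\rho$ in measure. By (i), the convergence holds in $L^s(Q)$ for $s<\beta$, and $\bar p=p(\rho)$.

**The energy inequality.** Integrate (2) against a nonnegative test function of $\tau$. The kinetic energy and the work term converge by (12) and (13). Also $P(\rho_\varepsilon)\to P(\rho)$ in $L^1(Q)$, and the dissipation is weakly lower semicontinuous. This gives (2) with $\liminf E_{0,\varepsilon}$.

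If the data converge in $L^\gamma\times L^3$, then $E_{0,\varepsilon}\to E_0$, and (12) gives $\rho(0)=\rho_0$ and $m(0)=\rho_0u_0$. The limit is also renormalized, by (T2). The theorem is proved. ∎

## 7. Remarks on the hypotheses and on (T1)

In the two examples below, $\Omega$ is smooth, the holes are periodically placed balls, $p(y)=y^\gamma$, $f=0$ and $u_{0,\varepsilon}=0$. Solutions exist by [L, FNP].

**The $L^\beta$ bound fails for $1\le\alpha<3$.** Take $\rho_{0,\varepsilon}=\rho_01_{\Omega_\varepsilon}$ with $0\le\rho_0\in L^\gamma\setminus L^\beta$. The Poincaré inequality $\|v\|_2\lesssim\varepsilon^{(3-\alpha)/2}\|\nabla v\|_2$ on $H_0^1(\Omega_\varepsilon)$ [A] gives $\rho_\varepsilon u_\varepsilon\to0$ in $L^1(Q)$. By the continuity equation, the weak limit of $\rho_\varepsilon$ equals $\rho_0$ at all times, and so does not belong to $L^\beta(Q)$. Thus the range $\alpha\ge3$ in (i) is sharp.

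**Weak convergence of the initial densities is not enough, for any $\gamma>3$ and $\alpha>3$.** Fix a ball $V\Subset\Omega$ and take
$$\rho_{0,\varepsilon}=\big(1+1_V\operatorname{sign}\sin(x_1/\varepsilon)\big)1_{\Omega_\varepsilon}\rightharpoonup1 .$$
Then $p(\rho_{0,\varepsilon})$ converges weakly to $2^{\gamma-1}$ on $V$ and to $1$ elsewhere.

Suppose that a limit in (ii) is a finite energy weak solution with data $(1,0)$. Conservation of mass, Jensen's inequality and (2) force $u=0$. By (ii), $\bar p$ then depends only on $t$. The energy inequality in $\Omega_\varepsilon$ gives $\int\rho_\varepsilon^\gamma(t)\le\int\rho_{0,\varepsilon}^\gamma$, so
$$\bar p(t)\le\frac{2^{\gamma-1}|V|+|\Omega\setminus V|}{|\Omega|}<2^{\gamma-1}.$$
Now take $b\in C_c^1[0,\infty)$ with $b\le p$ and $b=p$ on $[0,2]$, and take $0\le\zeta\in C_c^\infty(V)$ with $\int\zeta=1$. By (T2) and (5),
$$\int\zeta\,p(\rho_\varepsilon(t))\ge\int\zeta\,b(\rho_\varepsilon(t))\ge\int\zeta\,p(\rho_{0,\varepsilon})-C\sqrt t .$$
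Hence $\bar p(t)\ge2^{\gamma-1}-C\sqrt t$ for a.e. $t$, which is a contradiction for small $t$.

**Uniformity in (T1).** For finitely many hole shapes this is just scaling. In general it can be read off the classical construction. Cover $G$ by patches that are star-shaped with respect to balls, with a smooth partition of unity $\psi_i$. Bogovskiĭ's integral operator $S_i$ on the $i$-th patch satisfies both estimates in (T1), and $\operatorname{div}S_ih=h-\omega_i\int h$ for a smooth bump $\omega_i$. For $h$ of mean zero, set
$$\mathcal B_Gh=\sum_i\Big(S_i(\psi_ih)+v_i\int\psi_ih\Big),$$
where $v_i\in C_c^\infty(G)$ solves $\operatorname{div}v_i=\omega_i-\omega_1$. One obtains $v_i$ by adding the fields $S_j\zeta-S_{j'}\zeta$ along a chain of overlapping patches, with $\zeta$ a bump of integral one in each overlap. The number of patches, the sizes of the balls and overlaps, and $\nabla\psi_i$ are all controlled by the diameter and the Lipschitz character of $G$.
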